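\documentclass[12pt]{scrartcl}
\usepackage{amsmath,amssymb,amsthm,mathtools,enumerate}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\DeclareMathOperator{\SC}{SC}
\DeclareMathOperator{\CB}{CB}
\DeclareMathOperator{\TB}{TB}
\DeclareMathOperator{\BA}{BA}
\DeclareMathOperator{\size}{size}
\newcommand{\mcH}{\mathcal{H}}
\newcommand{\mcM}{\mathcal{M}}
\newcommand{\mcF}{\mathcal{F}}
\newcommand{\sD}{\mathsf{D}}
\newcommand{\sS}{\mathsf{S}}
\newcommand{\E}{\mathbb{E}}

\begin{document}

\title{MAT-labelings and the asymptotic number of strongly chordal graphs and $\beta$-acyclic hypergraphs}
\author{Claude}
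\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Spinrad (1995) showed that there are $2^{\Theta(n\log^2 n)}$ strongly chordal graphs on $n$ vertices, and that the same holds for chordal bipartite graphs.
The constant in the exponent has remained undetermined.
We prove that both numbers are $2^{\frac n4\log_2^2(n/\log_2 n)}\,n^{O(n)}$.
We obtain the same precision for totally balanced matrices of any fixed rational aspect ratio, and we show that there are $(2+\sqrt2)^{n^2/2}\,n^{O(n)}$ $\beta$-acyclic hypergraphs on $n$ vertices.
The proofs start from the characterization of strongly chordal graphs by MAT-labelings due to Tran-Tsujie.
As an application, almost no strongly chordal graph is split, although almost every chordal graph is.
\end{abstract}

{\footnotesize \textit{Keywords}:
strongly chordal graph, chordal bipartite graph, totally balanced matrix, $\beta$-acyclic hypergraph, MAT-labeling, asymptotic enumeration, path compression}

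{\footnotesize \textit{2020 MSC}: 05C30, 05A16, 05C65, 05C78}

\tableofcontents

\section{Introduction}
\label{sec:intro}

A $0/1$ matrix is \emph{totally balanced} if none of its submatrices is the incidence matrix of a cycle (cf.\ Definition \ref{def:TB}).
These matrices occur under several names.
They are the biadjacency matrices of \emph{chordal bipartite graphs}, and the incidence matrices of the \emph{$\beta$-acyclic hypergraphs} of database theory \cite{Fag83}.
A graph is \emph{strongly chordal} exactly when its closed neighborhood matrix is totally balanced \cite{Far83}.
Tran-Tsujie \cite{TT23} proved that the strongly chordal graphs are also those whose graphic arrangements are MAT-free.

This paper asks how many such objects there are.
Strongly chordal graphs lie between unit interval graphs and chordal graphs, both of which were counted asymptotically in the 1980s \cite{Han82, BRW85}.
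Spinrad \cite{Spi95} found that the numbers of strongly chordal graphs and of chordal bipartite graphs on $n$ vertices have the unusual order $2^{\Theta(n\log^2n)}$.
Chakraborty-Jo \cite{CJ26} recently matched this order by adjacency labels of $O(\log^2 n)$ bits.
Both results leave a constant factor open.
To our knowledge it was not even known whether the logarithm of the count, divided by $n\log^2 n$, converges.

Our first result is that the limit exists and equals $1/4$, with logarithms to base $2$.
The second term is determined as well, and the remaining error has the order of the information in a numbering of the vertices.
Table \ref{tab:counts} places the result beside the known ones.

\begin{table}[htbp]
\centering
{\renewcommand\arraystretch{1.5}
\begin{tabular}{c|c|c}
Class (on $n$ vertices) & $\log_2$ of the number of members & Location \\
\hline\hline
chordal & $\frac14n^2+O(n)$ & \cite{BRW85}\\
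\hline
\textbf{strongly chordal} & $\frac n4\log^2\frac{n}{\log n}+O(n\log n)$ & \textbf{Theorem \ref{thm:graphs}}\\
\hline
\textbf{chordal bipartite} & $\frac n4\log^2\frac{n}{\log n}+O(n\log n)$ & \textbf{Theorem \ref{thm:graphs}}\\
\hline
unit interval & $n\log n+O(n)$ & \cite{Han82}\\
\hline
\textbf{$\beta$-acyclic hypergraphs} & $\frac12n^2\log(2+\sqrt2)+O(n\log n)$ & \textbf{Theorem \ref{thm:hypergraphs}}
\end{tabular}}
\caption{Growth of some classes related to chordality. The bold entries are new.}
\label{tab:counts}
\end{table}

The method gives three further results.
For totally balanced matrices with a fixed ratio of rows to columns, the leading constant is expressed through the root of a trinomial (cf.\ Theorem \ref{thm:matrices}).
When the rows are distinct but unrestricted in number, we are counting $\beta$-acyclic hypergraphs, and the growth is governed by $2+\sqrt2$ (cf.\ Theorem \ref{thm:hypergraphs}).
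Finally, the theorem of Bender-Richmond-Wormald \cite{BRW85} that almost all chordal graphs are split turns into its opposite for strongly chordal graphs (cf.\ Corollary \ref{cor:split}).

The main tool is the \emph{MAT-labeling} of \cite{TT23}.
It is constructed there by merging labelings of complete graphs along the clique intersection poset, and it restricts to every node of that poset.
Such a labeling equips each vertex with a chain of cliques, and every edge of the hypergraph under study belongs to one of these chains.
We record the chains by a sequence of rooted trees in which subtrees only shrink, and we pay for each choice by the shrinking that it causes.
For hypergraphs, we also single out a canonical MAT-labeling of the complete graph and count the hypergraphs belonging to each labeling.

Several other ideas have earlier sources.
A representation of the rows of a totally balanced matrix as root paths in a changing forest, analyzed through subtree sizes, appears in \cite{CJ26} and is related to a construction in \cite{Spi95}.
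Those forests gain ancestor relations, whereas ours lose them, as in path compression \cite{TvL84}.
Potentials built from subtree sizes are standard in amortized analysis \cite{ST85}.
Our lower bound refines Spinrad's idea of placing arbitrary matchings at many scales, and it resembles the geometrically spaced constructions for forbidden submatrices (e.g., \cite{Fur90}).
The new steps are a sharp inequality for sums over increasing trees (Lemma \ref{lem:hook}), a construction that matches it, and the analysis of canonical labelings.

The results are stated in \S\ref{sec:main}.
In \S\ref{sec:MAT}, we collect the facts on MAT-labelings that we need.
The upper bounds for graphs and matrices are proved in \S\ref{subsec:compression} and \S\ref{subsec:upper}, and the lower bounds in \S\ref{subsec:lower}.
Hypergraphs are treated in \S\ref{sec:dense}.
Some questions that remain open are listed in \S\ref{sec:rem}.

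\section{Graphs, matrices and statement of the main results}
\label{sec:main}

\subsection{Totally balanced matrices}

Graphs are finite and simple, $[n]\coloneqq\{1,\dots,n\}$, and $\log$ is the logarithm to base $2$.
A row of a $0/1$ matrix is identified with the set of columns in which it has a $1$.
A \textbf{hypergraph} on $[n]$ is a set of nonempty subsets of $[n]$, called its \textbf{edges}.

\begin{definition}[Totally balanced matrices]
\label{def:TB}
A $0/1$ matrix is \textbf{totally balanced} if no submatrix is, up to permutations of rows and columns, the edge-vertex incidence matrix of a cycle of length at least $3$.
A hypergraph is \textbf{$\beta$-acyclic} if its edges are the rows of a totally balanced matrix.
\end{definition}

A bipartite graph is \textbf{chordal bipartite} if it has no induced cycle of length at least $6$, that is, if its biadjacency matrix is totally balanced.
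For $k\ge3$, the \textbf{$k$-sun} consists of a clique of \textbf{central} vertices $u_i$ and an independent set of \textbf{outer} vertices $v_i$ $(i\in\mathbb Z/k\mathbb Z)$, where the neighbors of $v_i$ are $u_i$ and $u_{i+1}$.
A graph is \textbf{strongly chordal} if it has no induced sun and no induced cycle of length at least $4$.
A graph is \textbf{split} if its vertex set is the union of a clique and an independent set.

Given a $0/1$ matrix $A$, let $G(A)$ be the split graph whose clique is the set of columns, whose independent set is the set of rows, and whose remaining edges are the ones of $A$.
The next fact is well known (see \cite{Far83}).

\begin{lemma}
\label{lem:split}
The matrix $A$ is totally balanced if and only if $G(A)$ is strongly chordal.
\end{lemma}
\begin{proof}
A split graph has no induced cycle of length at least $4$.
In an induced sun of $G(A)$, each central vertex has two nonadjacent neighbors, so it is a column.
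Each outer vertex is nonadjacent to some central vertex, so it is a row.
Hence the induced suns correspond to the submatrices excluded in Definition \ref{def:TB}.
\end{proof}

\subsection{The main results}

Let $\SC(n)$, $\CB(n)$ and $\BA(n)$ be the numbers of strongly chordal graphs, chordal bipartite graphs and $\beta$-acyclic hypergraphs on $[n]$.
Let $\TB(m,n)$ be the number of totally balanced matrices with $m$ rows and $n$ columns.

\begin{theorem}[Number of graphs]
\label{thm:graphs}
Both $\log\SC(n)$ and $\log\CB(n)$ are equal to
\[
\frac n4\log^2\frac{n}{\log n}+O(n\log n)
=\frac14\,n\log^2n-\frac12\,n\log n\log\log n+O(n\log n).
\]
\end{theorem}

Since $\log n!=O(n\log n)$, the formula also holds for isomorphism classes.

\begin{theorem}[Number of matrices]
\label{thm:matrices}
Fix positive integers $p$ and $q$, and let $z>1$ satisfy $z^{-p}+z^{-q}=1$.
Then, as $r\to\infty$,
\[
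\log\TB(pr,qr)=\frac{r}{2\log z}\log^2\frac r{\log r}+O(r\log r).
\]
\end{theorem}

For square matrices $z=2$, and for $(p,q)=(2,1)$ the number $z$ is the golden ratio.

\begin{theorem}[Number of hypergraphs]
\label{thm:hypergraphs}
For every $n\ge2$,
\[
(2+\sqrt2)^{\binom{n-1}2}\le\BA(n)\le n!\,(6n)^n\,(2+\sqrt2)^{\binom{n-1}2}.
\]
\end{theorem}

The known structure and enumeration of the maximal $\beta$-acyclic hypergraphs \cite{Ans83, Leh85, KJ11} give such bounds with base $2$ on the left and base $4$ on the right.
We are not aware of a better earlier estimate.

The lower bound for $\SC(n)$ will come from split graphs.
Nevertheless, these graphs are not typical.

\begin{corollary}
\label{cor:split}
The proportion of split graphs among the strongly chordal graphs on $[n]$ tends to $0$ as $n\to\infty$.
\end{corollary}

Theorems \ref{thm:graphs} and \ref{thm:matrices} and the corollary are proved at the end of \S\ref{subsec:lower}, and Theorem \ref{thm:hypergraphs} at the end of \S\ref{subsec:dense-proof}.

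\section{More on MAT-labelings}
\label{sec:MAT}

Let $G$ be a graph and let $\lambda$ assign a positive integer to each edge.

\begin{definition}[MAT-labelings {\cite[Definition 4.2]{TT23}}]
The map $\lambda$ is an \textbf{MAT-labeling} if it has three properties for each $k\ge1$.
\begin{enumerate}[(ML1)]
\item The edges of label $k$ form a forest.
\item No path in this forest joins the two ends of an edge of smaller label.
\item An edge of label $k$ lies in exactly $k-1$ triangles whose other two edges have smaller labels.
\end{enumerate}
\end{definition}

\begin{definition}[MAT-PEOs {\cite[Definitions 5.1 and 5.4]{TT23}}]
Number the vertices of $G$ by $1,\dots,n$, and let $N^-(u)$ be the set of neighbors of $u$ that are smaller than $u$.
The numbering is an \textbf{MAT-perfect elimination ordering (MAT-PEO)} if every vertex $u$ satisfies the following.
\begin{enumerate}[(MS1)]
\item The set $N^-(u)$ is a clique.
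\item The edges from $u$ to $N^-(u)$ carry the labels $1,\dots,|N^-(u)|$.
\item We have $\lambda(vw)<\max\{\lambda(uv),\lambda(uw)\}$ for distinct $v,w\in N^-(u)$.
\end{enumerate}
\end{definition}

The following theorem contains everything that our proofs take from the literature.

\begin{theorem}[Tran-Tsujie {\cite[Theorems 2.10 and 5.5, Proposition 4.3, Lemmas 4.7 and 4.9]{TT23}}]
\label{thm:TT}
\leavevmode
\begin{enumerate}[(1)]
\item A graph has an MAT-labeling if and only if it is strongly chordal.
\item A labeling is an MAT-labeling if and only if it has an MAT-PEO.
\item An MAT-labeling of $G$ restricts to an MAT-labeling on every intersection of maximal cliques of $G$.
\item If an MAT-labeling restricts to MAT-labelings on two sets of edges, then it does so on their union.
\end{enumerate}
\end{theorem}

Fix an MAT-labeling.
A nonempty clique $X$ is \textbf{principal} if all its edges have labels smaller than $|X|$.
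These cliques were introduced, in an equivalent form, by Tran-Tran-Tsujie \cite{TTT24}.
We include short proofs of the properties needed here.
Given an MAT-PEO, put
\[
K(u,k)\coloneqq\{u\}\cup\{v\in N^-(u)\mid\lambda(uv)<k\}\qquad(1\le k\le|N^-(u)|+1).
\]

\begin{lemma}
\label{lem:principal}
The principal cliques are exactly the sets $K(u,k)$, and $|K(u,k)|=k$.
If $X$ is principal and $u\in X$, then $X\cap[u]$ is principal.
\end{lemma}
\begin{proof}
By (MS1) and (MS2), $K(u,k)$ is a clique of size $k$.
By (MS3), the edges inside $K(u,k)\setminus\{u\}$ have labels smaller than $k-1$.
Thus $K(u,k)$ is principal, and so is $K(u,k)\setminus\{u\}$ when $k\ge2$.
Conversely, a principal clique of size $k$ with largest vertex $u$ is contained in $K(u,k)$, hence equal to it.
The last assertion follows by repeatedly deleting the largest vertex.
\end{proof}

\begin{definition}[Nested families]
A family of subsets of $[n]$ is \textbf{nested} if, for every $u\in[n]$, the sets $X\cap[u]$ form a chain as $X$ runs over the members containing $u$.
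\end{definition}

By Lemma \ref{lem:principal}, the principal cliques form a nested family.
Every nested family is totally balanced.
Indeed, the largest column $u$ of a cycle submatrix lies in two rows whose intersections with $[u]$ are incomparable.

The next lemma gives the converse.
Its last assertion is due to Brouwer-Kolen \cite{BK80}, and related completions appear in \cite{Ans83, Leh85, TTT24}.

\begin{lemma}
\label{lem:embed}
Let $A$ be a totally balanced matrix with column set $V$.
The complete graph on $V$ has an MAT-labeling that restricts to an MAT-labeling on each nonempty row of $A$.
These rows are principal cliques.
In particular, the rows of $A$ are nested when $V$ is numbered by an MAT-PEO.
\end{lemma}
\begin{proof}
Add the row $V$ to $A$ and then duplicate every row.
The resulting matrix $A'$ is totally balanced, so $G(A')$ has an MAT-labeling by Lemma \ref{lem:split} and Theorem \ref{thm:TT}(1).
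If $x$ and $x'$ are the vertices given by two copies of a row $X$, then $X$ is the intersection of the maximal cliques $X\cup\{x\}$ and $X\cup\{x'\}$.
By Theorem \ref{thm:TT}(3), the labeling restricts to an MAT-labeling on $V$ and on each nonempty row $X$.
By Theorem \ref{thm:TT}(2) and (MS2), an MAT-labeling of a complete graph on $X$ uses only labels smaller than $|X|$.
\end{proof}

\section{Counting graphs and matrices}
\label{sec:sparse}

Throughout this section,
\[
\Lambda(n)\coloneqq\frac12\log^2\frac n{\log n}\qquad(n\ge2).
\]
Note that $\Lambda(N)=\Lambda(n)+O(\log n)$ when $N=\Theta(n)$.

\subsection{Compression sequences}
\label{subsec:compression}

We consider trees on $\{0,1,\dots,n\}$ with root $0$ in which every parent is smaller than its children.
There are $n!$ such trees.
Write $\size_T(u)$ for the number of vertices in the subtree of $T$ at $u$, including $u$.

\begin{definition}[Compressions]
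Let $v=u_1>u_2>\dots>u_r=0$ be the path from $v$ to the root of $T$.
A \textbf{compression of $T$ at $v$} is a tree obtained by choosing, for each $a<r$, the parent of $u_a$ among $u_{a+1},\dots,u_r$, and keeping all other parents.
\end{definition}

A compression does not change the subtree at any vertex outside the path.

Let $R_1,\dots,R_m$ be a nested list of subsets of $[n]$, possibly with repetitions.
Write each set as an increasing word, and assume that the list is in lexicographic order, a word preceding its proper extensions.
Put $v_i\coloneqq\max(R_i\cup\{0\})$.
For $0\le i\le m$ we define a tree $T_i$.
Given $u\in[n]$, take the least $j>i$ with $u\in R_j$, and let the parent of $u$ be its predecessor in $R_j\cup\{0\}$.
If there is no such $j$, let the parent be $0$.

\begin{lemma}
\label{lem:encode}
For each $i\in[m]$, the path from $v_i$ to the root of $T_{i-1}$ has vertex set $R_i\cup\{0\}$, and $T_i$ is a compression of $T_{i-1}$ at $v_i$.
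\end{lemma}
\begin{proof}
The first assertion is immediate from the definition of $T_{i-1}$.
For the second, observe that
\begin{equation}
\label{eq:lex}
u\in X\cap Y\ \text{ and }\ X\cap[u]\supsetneq Y\cap[u]\quad\Longrightarrow\quad X\text{ precedes }Y.
\end{equation}
Indeed, let $t$ be the least element of $(X\setminus Y)\cap[u]$.
The two words agree before $t$.
Then $X$ continues with $t$, while $Y$ continues with a larger letter because $u\in Y$.

Since the list is nested, \eqref{eq:lex} gives $R_j\cap[u]\subseteq R_i\cap[u]$ whenever $i<j$ and $u\in R_i\cap R_j$.
Hence the parent of $u\in R_i$ in $T_i$ is a smaller element of $R_i\cup\{0\}$.
A vertex outside $R_i$ has the same parent in $T_{i-1}$ and $T_i$.
\end{proof}

\begin{example}
Take the list $1,\ 12,\ 123,\ 125,\ 134$, and describe a tree by the parents of $1,\dots,5$.
Then $T_0=T_1=T_2=(0,1,2,3,2)$, $T_3=(0,1,1,3,2)$, $T_4=(0,0,1,3,0)$, and $T_5$ is a star.
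The last set is recovered from the path $4,3,1,0$ in $T_4$.
\end{example}

Thus it suffices to count sequences of compressions.
Call a pair $(\alpha,\beta)$ of positive reals \textbf{admissible} if
\[
\alpha\log\frac1x+\beta\log\frac1{1-x}\ge1\qquad\text{for all }0<x<1.
\]
For example, $(\frac12,\frac12)$ is admissible.
So is $(2,\frac14)$, since $x^8(1-x)\le 8^8/9^9<1/16$.

Fix an admissible pair and an integer $N\ge2$, and put $M\coloneqq N/\log N$, so that $1<M\le N$.
For $s>0$ define
\begin{align*}
\ell(s)&\coloneqq\tfrac12\bigl(\max\{0,\log(M/s)\}\bigr)^2, &
g(s)&\coloneqq s\,2^{-\alpha\ell(s)},\\
h(s)&\coloneqq s\,2^{-\beta\ell(s)}, &
f(s)&\coloneqq(e^{s/M}-1)\,h(s).
\end{align*}
The function $\ell$ is nonincreasing, so $f$, $g$ and $h$ are increasing.
We have $\ell(1)=\Lambda(N)$ and $(e^{N/M}-1)/(e^{1/M}-1)\le Me^{\log N}\le N^3$.
Therefore
\begin{equation}
\label{eq:ratios}
\frac{f(s)}{f(1)}\le N^4\,2^{\beta(\Lambda(N)-\ell(s))}
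\quad\text{and}\quad
\frac{g(N)}{g(s)}\le N\,2^{\alpha\ell(s)}\qquad(1\le s\le N).
\end{equation}

\begin{lemma}
\label{lem:step}
For all $s,w>0$,
\[
1+\frac Ms\cdot\frac{h(w)}{h(s+w)}\le\frac{g(s+w)}{g(s)}.
\]
\end{lemma}
\begin{proof}
Put $L\coloneqq\log(M/(s+w))$, $\delta\coloneqq\ell(s)-\ell(s+w)\ge0$ and $\delta'\coloneqq\ell(w)-\ell(s+w)\ge0$.
The left side equals $1+\frac ws2^{L-\beta\delta'}$.
The right side equals $(1+\frac ws)2^{\alpha\delta}$, which is at least $1+\frac ws2^{\alpha\delta}$.
So it is enough to show that $L\le\alpha\delta+\beta\delta'$.

This is clear if $L\le0$.
If $L>0$, put $x\coloneqq s/(s+w)$.
Then
\[
\delta=\tfrac12\bigl(L+\log\tfrac1x\bigr)^2-\tfrac12L^2\ge L\log\tfrac1x,
\]
and likewise $\delta'\ge L\log\frac1{1-x}$.
Admissibility gives the claim.
\end{proof}

A rooted forest on $[r]$ is \textbf{increasing} if every parent is larger than its children.
The upper bounds rest on the following inequality.

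\begin{lemma}[Sum over increasing trees]
\label{lem:hook}
Give each $a\in[r]$ a weight $w_a>0$, and put $s_a\coloneqq w_1+\dots+w_a$.
For an increasing forest $F$, let $t_a(F)$ be the total weight of its subtree at $a$.
Then
\[
\sum_{F}\ \prod_{a=1}^r\frac{f(t_a(F))}{f(s_a)}\le\frac{g(s_r)}{g(s_1)},
\]
where $F$ runs over the increasing trees on $[r]$.
\end{lemma}
\begin{proof}
Put $\rho(s)\coloneqq1-e^{-s/M}$, so that $f(s)=e^{s/M}\rho(s)h(s)$.
For an increasing forest $F$ on $[a]$ whose components have total weights $x_1,\dots,x_c$, define
\[
W(F)\coloneqq\frac{\rho(s_a)}{\rho(x_1)\cdots\rho(x_c)}\prod_{b=1}^a\frac{f(t_b(F))}{f(s_b)}.
\]
Let $Z_a$ be the sum of $W(F)$ over all increasing forests on $[a]$.
The first factor of $W(F)$ is $1$ when $F$ is a tree.
Hence $Z_1=1$, and the sum in the statement is at most $Z_r$.
It remains to prove $Z_{a+1}\le Z_a\,g(s_{a+1})/g(s_a)$.

Write $s=s_a$ and $w=w_{a+1}$.
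Each increasing forest on $[a+1]$ arises in exactly one way from a forest $F$ as above and a set $J\subseteq[c]$, by making the roots of the components in $J$ the children of $a+1$.
Call this forest $F_J$, and put $y_J\coloneqq w+\sum_{i\in J}x_i$.
Then
\begin{align*}
\frac{W(F_J)}{W(F)}
&=\frac{\rho(s+w)}{\rho(s)}\cdot\frac{\prod_{i\in J}\rho(x_i)}{\rho(y_J)}\cdot\frac{f(y_J)}{f(s+w)}\\
&=\frac1{\rho(s)}\cdot\frac{h(y_J)}{h(s+w)}\cdot\prod_{i\in J}\rho(x_i)\prod_{i\notin J}\bigl(1-\rho(x_i)\bigr).
\end{align*}
The final products sum to $1$ over all $J$, and the one for $J=\varnothing$ is $e^{-s/M}=1-\rho(s)$.
Since $h(y_J)\le h(s+w)$, the nonempty sets $J$ contribute at most $1$ in total.
The empty set contributes
\[
\frac{1}{e^{s/M}-1}\cdot\frac{h(w)}{h(s+w)}\le\frac Ms\cdot\frac{h(w)}{h(s+w)}.
\]
By Lemma \ref{lem:step}, $\sum_JW(F_J)\le W(F)\,g(s+w)/g(s)$.
Summing over $F$ finishes the proof.
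\end{proof}

\begin{proposition}
\label{prop:sequences}
Let $n<N$.
Fix a tree $T_0$ on $\{0,\dots,n\}$, vertices $v_1,\dots,v_m$, and integers $\sigma_1,\dots,\sigma_m\in[N]$.
Consider the sequences $(T_1,\dots,T_m)$ in which, for every $i$, the tree $T_i$ is a compression of $T_{i-1}$ at $v_i$ and $\size_{T_{i-1}}(v_i)\ge\sigma_i$.
Their number is at most
\[
\prod_{u=1}^n\frac{f(\size_{T_0}(u))}{f(1)}\ \prod_{i=1}^m\frac{g(N)}{g(\sigma_i)}.
\]
\end{proposition}
\begin{proof}
Put $\Phi(T)\coloneqq\prod_{u=1}^nf(\size_T(u))/f(1)$, so that $\Phi(T)\ge1$.
Let $v=u_1>\dots>u_r=0$ be a root path of $T$.
Set $s_a\coloneqq\size_T(u_a)$, $s_0\coloneqq0$ and $w_a\coloneqq s_a-s_{a-1}>0$.
The compressions $T'$ of $T$ at $v$ correspond to the increasing trees $F$ on $[r]$, and $\size_{T'}(u_a)=t_a(F)$.
The root and the vertices outside the path keep their sizes.
Lemma \ref{lem:hook} therefore gives
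\[
\sum_{T'}\Phi(T')\le\Phi(T)\,\frac{g(n+1)}{g(\size_T(v))}\le\Phi(T)\,\frac{g(N)}{g(\size_T(v))}.
\]
By induction on $m$, the sum of $\Phi(T_m)$ over our sequences is at most $\Phi(T_0)\prod_ig(N)/g(\sigma_i)$.
Each term of that sum is at least $1$.
\end{proof}

\subsection{Proof of the upper bounds}
\label{subsec:upper}

\begin{theorem}[Upper bound for matrices]
\label{thm:upper-matrix}
If $(\alpha,\beta)$ is admissible and $N>\max\{m,n,1\}$, then
\[
\TB(m,n)\le N^{9N}\,2^{(\alpha m+\beta n)\Lambda(N)}.
\]
\end{theorem}
\begin{proof}
By Lemma \ref{lem:embed}, we can permute the columns and then the rows so that the rows form a nested list in lexicographic order.
This costs a factor of at most $n!\,m!$.
By Lemma \ref{lem:encode}, the list is determined by $v_1,\dots,v_m$ and $T_0,\dots,T_m$.
There are at most $N^m$ choices for the vertices and $n!$ choices for $T_0$.
Once these are fixed, Proposition \ref{prop:sequences} with all $\sigma_i=1$ and \eqref{eq:ratios} leave at most $N^{4n+m}2^{(\alpha m+\beta n)\Lambda(N)}$ possibilities.
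Finally, $(n!)^2\,m!\,N^{4n+2m}\le N^{9N}$.
\end{proof}

A graph on $n$ vertices will be described by $n$ subsets of $[n]$, so Theorem \ref{thm:upper-matrix} would give twice the desired exponent.
The saving comes from the fact that the costs of a vertex as a row and as a column are complementary.

\begin{theorem}[Upper bound for graphs]
\label{thm:upper-graph}
For $n\ge1$ and $N=n+1$, we have $\SC(n)\le N^{8n}\,2^{n\Lambda(N)/2}$.
\end{theorem}
\begin{proof}
Choose an MAT-labeling of the graph and renumber the vertices by an MAT-PEO.
This costs a factor of at most $n!$.
The graph is determined by the sets $X_v\coloneqq N^-(v)\cup\{v\}$, which are principal cliques and hence nested.
Sort them lexicographically and apply Lemma \ref{lem:encode}.
Now $(v_1,\dots,v_n)$ is a permutation of $[n]$.
There are at most $(n!)^2$ choices for this permutation and $T_0$.

We claim that $X_v$ is the first set in the list that contains $v$.
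Suppose $v\in X_w$ with $w\ne v$.
Then $w>v$, and $X_w\cap[v]\subseteq X_v$ because $X_w$ is a clique.
If the inclusion is proper, then $X_v$ precedes $X_w$ by \eqref{eq:lex}.
Otherwise the word $X_w$ properly extends $X_v$.
This proves the claim.

Consequently $v_i$ lies on none of the first $i-1$ compressed paths, and $\size_{T_{i-1}}(v_i)=\size_{T_0}(v_i)$.
Apply Proposition \ref{prop:sequences} with $\alpha=\beta=\frac12$ and $\sigma_i=\size_{T_0}(v_i)$.
By \eqref{eq:ratios}, a vertex of size $s$ in $T_0$ contributes
\[
\frac{f(s)}{f(1)}\cdot\frac{g(N)}{g(s)}\le N^5\,2^{\Lambda(N)/2}.
\]
Hence $\SC(n)\le(n!)^3N^{5n}2^{n\Lambda(N)/2}$.
\end{proof}

\subsection{Proof of the lower bounds}
\label{subsec:lower}

The construction adds about $\log_z r$ matchings to a staircase of ones.
Each matching stays in a narrow band parallel to the edge of the staircase.

\begin{theorem}[Lower bound for matrices]
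\label{thm:lower}
With $p,q,z$ as in Theorem \ref{thm:matrices},
\[
\log\TB(pr,qr)\ge\frac{r\Lambda(r)}{\log z}-O(r\log r).
\]
\end{theorem}
\begin{proof}
Put $L_k\coloneqq2kz^k$ and $U_k\coloneqq2(k+1)z^k$.
For $k\ge p+q$,
\begin{equation}
\label{eq:windows}
U_{k-p}+U_{k-q}\le2k\,(z^{k-p}+z^{k-q})=L_k.
\end{equation}
Let $r$ be large and let $\kappa$ be the largest integer with $U_\kappa\le r$.
Then $\kappa\log z=\log(r/\log r)+O(1)$.
We call the integers $k$ with $p+q\le k\le\kappa$ the \textbf{levels}.

For a level $k$, put $B_k\coloneqq\lfloor z^k\rfloor$ and $D_k\coloneqq\lceil L_k+z^k\rceil$.
Let $r_k$ be the largest multiple of $B_k$ not exceeding $r-D_k$, so that $0\le r-U_k\le r_k\le r$.
Divide $[r_k]$ into intervals of length $B_k$.
Choose any permutation $\pi_k$ of $[r_k]$ that preserves each interval, and set $\varphi_k(a)\coloneqq\pi_k(a)+D_k$.
Then $\varphi_k\colon[r_k]\to[r]$ is injective and
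\begin{equation}
\label{eq:offset}
L_k<\varphi_k(a)-a<U_k.
\end{equation}

Index the rows by $[r]\times\mathbb Z/p\mathbb Z$ and the columns by $[r]\times\mathbb Z/q\mathbb Z$.
Call the first coordinate the \textbf{position}, and order the columns by position, breaking ties arbitrarily.
The row $(a,i)$ consists of all columns of position at most $a$, together with the column $(\varphi_k(a),k\bmod q)$ for each level $k\equiv i\pmod p$ with $a\le r_k$.
By \eqref{eq:windows}, the intervals $(L_k,U_k)$ for levels congruent modulo $p$ are disjoint and increase with $k$.
Thus, within a row, higher levels give larger positions, and the matrix determines every $\pi_k$.

We check that the rows are nested.
Fix a column $u$ of position $b$.
A row of position at least $b$ contains all columns up to $u$.
Every other row containing $u$ receives it from a level.
These levels are congruent modulo $q$, and each of them accounts for at most one row.
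Let $R$ and $R'$ be two such rows, with positions $a,a'$ and levels $k<k'$.
Then $k\le k'-q$.
A column of $R'$ preceding $u$ either has position at most $a'$ or comes from a level at most $k'-p$.
By \eqref{eq:offset} and \eqref{eq:windows}, its position is at most
\[
a'+U_{k'-p}<b-L_{k'}+U_{k'-p}\le b-U_{k'-q}\le b-U_k<a.
\]
So this column belongs to $R$.
The rows are therefore nested, and the matrix is totally balanced.

There are $(B_k!)^{r_k/B_k}\ge(B_k/e)^{r_k}\ge(z^k/8)^{r_k}$ choices for $\pi_k$.
Since $\sum_{k\le\kappa}U_k=O(r)$, we obtain
\[
\log\TB(pr,qr)\ge\sum_{k=p+q}^{\kappa}\bigl((r-U_k)\,k\log z-3r\bigr)
=\frac{r\kappa^2\log z}2-O(r\kappa).
\]
Substituting the value of $\kappa$ gives the assertion.
\end{proof}

The first two main theorems and the corollary now follow.

\begin{proof}[Proof of Theorem \ref{thm:graphs}]
Let $r=\lfloor n/2\rfloor$.
A totally balanced $r\times r$ matrix gives a chordal bipartite graph and, by Lemma \ref{lem:split}, a strongly chordal graph, with an isolated vertex added if $n$ is odd.
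Hence $\SC(n)$ and $\CB(n)$ are at least $\TB(r,r)$.
A chordal bipartite graph is determined by one color class and the strongly chordal graph obtained by turning that class into a clique.
Hence $\CB(n)\le2^n\SC(n)$.
Now combine Theorem \ref{thm:upper-graph} with Theorem \ref{thm:lower} for $p=q=1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:matrices}]
The function $z^{-p}\log\frac1x+z^{-q}\log\frac1{1-x}$ on $(0,1)$ attains its minimum at $x=z^{-p}$.
The minimum is $\eta\coloneqq(pz^{-p}+qz^{-q})\log z$.
So $(\alpha,\beta)\coloneqq(z^{-p}/\eta,\,z^{-q}/\eta)$ is admissible, and $\alpha p+\beta q=1/\log z$.
Theorem \ref{thm:upper-matrix} with $N=(p+q)r$ then matches Theorem \ref{thm:lower}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:split}]
For each strongly chordal split graph $G$ on $[n]$, fix a partition into a clique $C$ and an independent set $I$.
Let $I'$ be the set of vertices of $I$ with at least two non-neighbors in $C$.
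A pair of distinct vertices of $I'$ is \textbf{good} if their neighborhoods are comparable under inclusion.
We show that each of the following three classes has $o(\SC(n))$ members.
Recall that $\SC(n)=2^{n\Lambda(n)/2+O(n\log n)}$.

\emph{Graphs with $|I|\le n/10$.}
Theorem \ref{thm:upper-matrix} with $(\alpha,\beta)=(2,\frac14)$ bounds their number by $2^{0.45\,n\Lambda(n)}n^{O(n)}$.

\emph{Graphs with $|I|>n/10$ and fewer than $\log n$ good pairs.}
Let $J$ consist of one vertex from each good pair.
There are $n^{O(n)}$ choices for the sets $C,I',J$ and the neighborhoods of the vertices in $J\cup(I\setminus I')$.
The neighborhoods of the vertices in $I'\setminus J$ form a totally balanced antichain $\mcF$ of subsets of $C$.
Apply Lemma \ref{lem:embed} to $\mcF$ and number $C$ accordingly.
Let $G'$ be the graph on $C$ in which two vertices are adjacent when some member of $\mcF$ contains both.
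It is strongly chordal by Theorem \ref{thm:TT}(4) and (1).

Let $X\in\mcF$ be nonempty with largest vertex $u$.
As $\mcF$ is a nested antichain, every $Y\in\mcF$ containing $u$ satisfies $Y\cap[u]\subseteq X$.
Thus $X$ consists of $u$ and its smaller neighbors in $G'$.
The remaining neighborhoods are therefore determined by $G'$, the numbering of $C$, and their largest vertices.
Since $|C|<0.9n$, this class also has at most $2^{0.45\,n\Lambda(n)}n^{O(n)}$ members.

\emph{Graphs with at least $\log n$ good pairs.}
Take a good pair with $N_G(x)\subseteq N_G(y)$, and add the edge $xy$.
In $G+xy$ the neighborhood of $x$ is a clique, so no induced cycle of length at least $4$ is created.
An induced sun would contain both $x$ and $y$, with $x$ outer and $y$ central.
The other outer neighbor of $y$ and all other central vertices would lie in $C$.
That outer vertex would then be adjacent to every central vertex, which is impossible.
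Hence $G+xy$ is strongly chordal.

The vertices $x,y$ and two vertices of $C\setminus N_G(y)$ induce two disjoint edges in $G+xy$.
A split graph has no such induced subgraph.
So $G+xy$ has at most two edges whose deletion leaves a split graph.
By double counting, the third class has at most $2\SC(n)/\log n$ members.
\end{proof}

\section{Counting hypergraphs}
\label{sec:dense}

\subsection{Canonical MAT-labelings}
\label{subsec:canonical}

The labeling in Lemma \ref{lem:embed} is usually far from unique.
In this subsection we select one by a local rule.

Let $\mcM_n$ be the set of MAT-labelings of the complete graph on $[n]$ for which $1,\dots,n$ is an MAT-PEO.
Each of them has $\binom{n+1}2$ principal cliques.
Put
\[
Q(u,k)\coloneqq K(u,k+1)\setminus\{u\}\qquad(0\le k<u).
\]
The labels of the edges from $u$ to $[u-1]$ are recorded by the \textbf{chain of $u$},
\[
[u-1]=Q(u,u-1)\supset\dots\supset Q(u,1)\supset Q(u,0)=\varnothing,
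\]
in which $|Q(u,k)|=k$ and the nonempty members are principal.
Conversely, suppose that the labeling on $[u-1]$ is given and choose any such chain.
Give the edge $uv$ the label $k$ when $v\in Q(u,k)\setminus Q(u,k-1)$.
Then (MS1)--(MS3) hold at $u$, the last because $Q(u,k)$ is principal.
By Theorem \ref{thm:TT}(2), the members of $\mcM_n$ are obtained by choosing these chains successively.

By Lemma \ref{lem:principal}, a principal clique $K(v,k)$ with $k\ge2$ has exactly two principal subsets of size $k-1$.
In $K(v,k)\setminus\{v\}$ the largest vertex is \emph{dropped}, and in $K(v,k-1)$ it \emph{stays}.
Accordingly, let the \textbf{letter} $\omega(u,k)\in\{\sD,\sS\}$ describe the step from $Q(u,k)$ to $Q(u,k-1)$, with $\omega(u,1)\coloneqq\sD$.
Thus $\mcM_n$ is in bijection with the choices of the $\binom{n-1}2$ letters $\omega(u,k)$, $2\le k<u\le n$.
Under the correspondence of \cite{TTT24}, this is a form of the known binary encoding of regular vines \cite[Chapters 9 and 10]{KJ11}.

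\begin{definition}[Corners]
For $1\le k\le u-2$, the principal clique $K(u,k+1)$ is a \textbf{corner} if $\omega(u,k+1)=\sS$ and $\omega(u,k)=\sD$.
\end{definition}

\begin{lemma}[Canonical labeling]
\label{lem:canonical}
For every nested hypergraph $\mcH$ on $[n]$, exactly one $\lambda\in\mcM_n$ has the following two properties.
\begin{enumerate}[(C1)]
\item Every edge of $\mcH$ is a principal clique.
\item Every corner has the form $X\cap[u]$ with $u\in X\in\mcH$.
\end{enumerate}
\end{lemma}
\begin{proof}
Since $\mcH$ is nested, the family
\[
\mcF_u\coloneqq\{X\cap[u-1]\mid u\in X\in\mcH\}\cup\{\varnothing,[u-1]\}
\]
is a chain.
By Lemma \ref{lem:principal}, (C1) says that the chain of each $u$ contains $\mcF_u$.
Given this, (C2) says that between two consecutive members of $\mcF_u$, all steps $\sD$ come before all steps $\sS$.

Suppose that the chains of $1,\dots,u-1$ have been chosen with these properties.
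Then the nonempty members of $\mcF_u$ are principal.
Let $A\supsetneq B$ be consecutive members.
We show that exactly one sequence of steps $\sD\cdots\sD\,\sS\cdots\sS$ leads from $A$ to $B$.

If $B=\varnothing$, the last step is $\sD$, so all steps are $\sD$, and this sequence does reach $B$.
Otherwise let $v=\max B$.
Steps $\sD$ run through the initial segments of $A$, and steps $\sS$ preserve the largest vertex.
So the steps $\sD$ must end at $A\cap[v]$.
Both $A\cap[v]$ and its subset $B$ have the form $K(v,\cdot)$, so steps $\sS$ lead from the former to the latter.
Induction on $u$ proves the lemma.
\end{proof}

We call $\lambda$ the \textbf{canonical labeling} of $\mcH$.
Put $\theta\coloneqq1/\sqrt2$, so that $2(1+\theta)=2+\sqrt2$.

\begin{proposition}
\label{prop:dense-lower}
For $n\ge2$, there are at least $(2+\sqrt2)^{\binom{n-1}2}$ nested hypergraphs on $[n]$.
\end{proposition}
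\begin{proof}
Let $\lambda\in\mcM_n$ have $c(\lambda)$ corners.
Every set of principal cliques that contains all the corners is a nested hypergraph with canonical labeling $\lambda$.
By uniqueness in Lemma \ref{lem:canonical}, this yields $\sum_\lambda2^{\binom{n+1}2-c(\lambda)}$ distinct hypergraphs.

If the word $\omega(u,u-1)\cdots\omega(u,1)$ changes its letter $j$ times, then it gives at most $(j+1)/2$ corners.
The last letter is fixed, so the sum of $\theta^j$ over the possible words is $(1+\theta)^{u-2}$.
Therefore
\[
\sum_\lambda2^{\binom{n+1}2-c(\lambda)}
\ge2^{\binom{n+1}2}\prod_{u=2}^n\theta\,(1+\theta)^{u-2}
=2^{2n-1}\theta^{n-1}(2+\sqrt2)^{\binom{n-1}2},
\]
and $2^{2n-1}\theta^{n-1}\ge1$.
\end{proof}

\subsection{Proof of the bounds for hypergraphs}
\label{subsec:dense-proof}

A corner need not be an edge of $\mcH$, since it may be a proper initial segment of an edge.
We will show that this changes the count by a factor of only $n^{O(n)}$.
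To do so, we follow the labeling through the sizes $k=n,n-1,\dots,1$ of its principal cliques.

For $\lambda\in\mcM_n$ and $k\in[n]$, let $\tau_k$ be the tree on $\{k,\dots,n\}$ with root $k$ in which the parent of $u>k$ is $p_k(u)\coloneqq\max Q(u,k)$.
Thus
\[
K(u,k+1)=K(p_k(u),k)\cup\{u\}.
\]
A vertex is a \textbf{leaf} if it has no child, and \textbf{inner} otherwise.
If $v$ is a leaf of $\tau_k$, then $K(v,k)$ is not a proper initial segment of any principal clique.
Indeed, the next vertex of that clique would be a child of $v$.
Write $\size_k(v)$ for the size of the subtree of $\tau_k$ at $v$.

\begin{lemma}
\label{lem:levels}
For $2\le k\le n$, the tree $\tau_{k-1}$ is determined by $\tau_k$ and the letters $\omega(u,k)$, $u>k$.
For $v\ge k$,
\[
\size_{k-1}(v)=1+\sum_{u\,:\;p_k(u)=v,\ \omega(u,k)=\sS}\size_k(u).
\]
In particular, a leaf of $\tau_k$ is a leaf of $\tau_{k-1}$.
\end{lemma}
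\begin{proof}
We have $p_{k-1}(k)=k-1$.
For $u>k$ we have $Q(u,k)=K(p_k(u),k)$, and hence
\[
p_{k-1}(u)=
\begin{cases}
p_k(u)&\text{if }\omega(u,k)=\sS,\\
p_{k-1}(p_k(u))&\text{if }\omega(u,k)=\sD.
\end{cases}
\]
This determines $\tau_{k-1}$ by induction on $u$.
The same induction describes the proper ancestors of $u$ in $\tau_{k-1}$.
They are $k-1$ and those proper ancestors of $u$ in $\tau_k$ whose child on the path to $u$ has the letter $\sS$.
The formula follows.
\end{proof}

\begin{proposition}
\label{prop:dense-upper}
For $n\ge2$, there are at most $(6n)^n(2+\sqrt2)^{\binom{n-1}2}$ nested hypergraphs on $[n]$.
\end{proposition}
\begin{proof}
Call a corner $K(u,k+1)$ \textbf{exposed} if $u$ is a leaf of $\tau_{k+1}$, and let $c'(\lambda)$ be the number of exposed corners.
By (C1) and (C2), an exposed corner is an edge of every hypergraph with canonical labeling $\lambda$.
So the number of nested hypergraphs is at most
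\begin{equation}
\label{eq:sum}
2^{\binom{n+1}2}\sum_{\lambda\in\mcM_n}2^{-c'(\lambda)}.
\end{equation}

We estimate this sum by choosing $\lambda$ at random in rounds $k=n-1,\dots,2$.
Before round $k$, the trees $\tau_n,\dots,\tau_k$ are known by Lemma \ref{lem:levels}.
For $u>k$, call the pair $(u,k)$ \textbf{quiet} if $u\ge k+2$ and $u$ is a leaf of $\tau_{k+1}$.
In round $k$, choose the letters $\omega(u,k)$ independently, as follows.
If $(u,k)$ is quiet, let $\omega(u,k)$ differ from $\omega(u,k+1)$ with probability $\theta/(1+\theta)$.
Otherwise choose it uniformly.

Let $b$ be the number of pairs that are not quiet.
Let $j$ be the number of quiet pairs at which the letter changes.
The probability of obtaining $\lambda$ is
\[
2^{-b}\,(1+\theta)^{b-\binom{n-1}2}\,\theta^{j}.
\]
Since leaves remain leaves, the quiet pairs with a given $u$ have consecutive values of $k$.
The changes at these pairs alternate in direction, and each change from $\sS$ to $\sD$ gives an exposed corner.
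Hence $c'(\lambda)\ge(j-n)/2$, that is, $2^{-c'(\lambda)}\le2^{n/2}\theta^j$.
With $\gamma\coloneqq2/(1+\theta)=4-2\sqrt2$, we get
\begin{equation}
\label{eq:expectation}
\sum_\lambda2^{-c'(\lambda)}\le2^{n/2}\,(1+\theta)^{\binom{n-1}2}\;\E[\gamma^b].
\end{equation}
Note that $1<\gamma<5/4$.

It remains to bound $\E[\gamma^b]$.
Let $I_k$ be the number of inner vertices of $\tau_k$, and put $P_k\coloneqq\prod_{v=k}^n\size_k(v)$.
If $(u,k)$ is not quiet, then either $u$ is inner in $\tau_{k+1}$ or $(u,k)=(n,n-1)$.
Thus $b\le1+I_2+\dots+I_n$.

Condition on the rounds before round $k$.
By Lemma \ref{lem:levels}, the numbers $\size_{k-1}(v)$ for $v\ge k$ depend on disjoint sets of letters, so they are independent.
Each letter equals $\sS$ with probability at most $1/(1+\theta)<3/5$.
For an inner vertex $v$ with $s=\size_k(v)\ge2$, the expected value of $\size_{k-1}(v)$ is therefore at most
\[
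1+\tfrac35(s-1)\le\tfrac45s\le s/\gamma.
\]
Leaves keep size $1$, and the new root has size at most $n$.
Consequently,
\[
\E\bigl[\gamma^{I_k}P_{k-1}\bigm|\text{the rounds before round }k\bigr]\le nP_k.
\]
This also holds for $k=n$, where no letter is chosen.
Iterating, and using $P_n=1$ and $P_1\ge1$, we find $\E[\gamma^{I_2+\dots+I_n}]\le n^{n-1}$.
Hence $\E[\gamma^b]\le\gamma n^{n-1}\le n^n$.

By \eqref{eq:sum} and \eqref{eq:expectation}, the number of nested hypergraphs is at most
\[
2^{2n-1}\,2^{n/2}\,n^n\,(2+\sqrt2)^{\binom{n-1}2},
\]
and $2^{5/2}<6$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:hypergraphs}]
Nested hypergraphs are $\beta$-acyclic.
By Lemma \ref{lem:embed}, every $\beta$-acyclic hypergraph becomes nested under one of the $n!$ numberings of its vertices.
Apply Propositions \ref{prop:dense-lower} and \ref{prop:dense-upper}.
\end{proof}

\begin{example}
The set $\mcM_3$ has two members.
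If $\omega(3,2)=\sD$, the principal cliques are $1,2,3,12,13,123$, and there is no corner.
If $\omega(3,2)=\sS$, then $23$ replaces $13$ and is an exposed corner.
The two labelings are canonical for $64$ and $32$ hypergraphs respectively.
Together these are the $96$ hypergraphs on $[3]$ that do not contain both $13$ and $23$, which are exactly the nested ones.
\end{example}

\section{Further remarks and open problems}
\label{sec:rem}

\begin{enumerate}[(A)]
\item By \cite[Theorem 2.10]{TT23}, $\SC(n)$ is also the number of MAT-free subarrangements of the Weyl arrangement of type $A_{n-1}$.
The proof of Theorem \ref{thm:graphs} uses MAT-labelings through the nestedness of principal cliques, which could also be obtained from a strong elimination ordering \cite{Far83}.
The proof of Theorem \ref{thm:hypergraphs} uses all the labels.

\item Theorem \ref{thm:graphs} shows that an adjacency labeling scheme for either graph class needs labels of at least $\frac14\log^2(n/\log n)-O(\log n)$ bits.
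The scheme of \cite{CJ26} uses $O(\log^2n)$ bits.
Can the constant $\frac14$ be attained?
Our encoding is global and does not give such a scheme.

\item The coefficients of $n\log n$ in the logarithms of our counts are not determined.
In particular, we do not know whether $\log\SC(n)-\log\CB(n)$ has order $n\log n$.

\item Theorem \ref{thm:matrices} concerns matrices with $\Theta(n)$ rows and $n$ columns, whereas almost all hypergraphs counted in Theorem \ref{thm:hypergraphs} have $\Theta(n^2)$ edges.
What is the leading term of $\log\TB(\lfloor n^c\rfloor,n)$ for $1<c<2$?

\item Labeled chordal graphs can be counted and sampled exactly in polynomial time, and approximately by passing to split graphs \cite{HLV23}.
Corollary \ref{cor:split} shows that the second approach does not carry over directly to strongly chordal graphs.
We do not know whether $\SC(n)$ can be computed in time polynomial in $n$.
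\end{enumerate}

\end{document}
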